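# Dijkstra's algorithm with proxies: a short proof of the Duan–Mao–Shu–Yin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Mao, Shu and Yin showed that single-source shortest paths in an undirected graph with nonnegative real weights can be computed in $O(m\sqrt{\log n\log\log n})$ time, with a better bound at intermediate densities. We give a short, self-contained and deterministic proof of both bounds. Give each vertex any ball around it and any *proxy* in that ball, and always settle a vertex whose proxy has the smallest label. This algorithm is correct by a single two-case argument: either two balls cover the remaining part of a shortest path, or they do not. Counting ball memberships then gives small balls with few distinct proxies.

## 1. Introduction

Let $G$ be a connected undirected graph with $n$ vertices, $m$ edges, nonnegative real edge weights $w$, and a source $s$. The single-source shortest path (SSSP) problem asks for $\delta(v)=\operatorname{dist}(s,v)$ for every vertex $v$. We use the comparison-addition model: weights can only be added and compared, at unit cost.

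**Theorem.** *SSSP can be solved deterministically, in the comparison-addition model, in worst-case time*
$$O\left(m+\sqrt{mn\log n}+n\sqrt{\log n\log\log n}\right).$$

Since $n\le m+1$, this is always $O(m\sqrt{\log n\log\log n})$. When $m\le n\log n$, it is $O(\sqrt{mn\log n}+n\sqrt{\log n\log\log n})$. These are the two bounds in the main theorem of Duan, Mao, Shu and Yin [4], where a Las Vegas algorithm attains them with high probability. So the Theorem contains that result in full.

### Previous work

Dijkstra's algorithm [2] with Fibonacci heaps [6] takes $O(m+n\log n)$ time. The first improvement for sparse undirected graphs with arbitrary nonnegative real weights was [4]. It samples a set of centers, bundles each vertex with its nearest center, and runs an algorithm called *Bundle Dijkstra*, whose heap holds only centers.

Yan [10] replaced the sampling by a deterministic greedy procedure, keeping Bundle Dijkstra as a black box. He noted that this also works at intermediate densities. The simplest previous proof of the Theorem that I know is the combination of [4, §3] and [10].

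Other later work gives faster or more general algorithms, with longer proofs.

- Kadria and Roditty [9] obtain $O(m\sqrt{\log n}\,(\log\log n\,\log\log\log n)^{1/4})$ time with high probability. They also call Bundle Dijkstra as a black box.
- Gholami and Hajiaghayi [7] obtain $O(m+n\log\log\log n)$ expected time, the best bound I know. They use minimum spanning trees, sampled distance estimates and component hierarchies.
- For directed graphs, deterministic algorithms achieve $O(m\log^{2/3}n)$ [3] and $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$ [5]. For $m=O(n)$, the bound is $O(n\sqrt{\log n}\,(\log\log n)^{1/4})$ [8].

### What is new

The contribution is a simpler algorithm and proof. The time bound is not new.

The main step is Lemma 1, which replaces Bundle Dijkstra by a more general statement with a much shorter proof. The proof in [4, §3.3] is a simultaneous induction on three claims:

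1. Centers leave the heap with exact labels.
2. They leave in nondecreasing order.
3. Every bundled vertex receives its exact distance.

The proofs of the first two claims use the fact that each vertex is bundled with its *nearest* center. We need neither those claims nor nearest centers. We settle one vertex at a time, and the only ordering fact we use is one inequality between two tentative labels, which holds by the choice of that vertex.

Because Lemma 1 accepts arbitrary balls and proxies, the preprocessing (Lemma 2) only has to control their sizes and number.

| | Previous proofs [4, 10] | This proof |
|---|---|---|
| Structure needed | Nearest centers and the balls they determine | Any ball, and any vertex in it |
| Label update rules | Six | Two |
| Inductive claims | Three | One: the output is correct |
| Choice of centers | Sampling, truncation and a tail bound for dependent variables [4]; or maximum-coverage greedy with dynamic counters and Jensen's inequality [10] | One sweep over the vertices per round |

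Several ideas are borrowed. Keeping few vertices in the heap, and relaxing through two balls joined by an edge, are from [4]. Doubling the balls that have not yet been hit is from [10]. Lemma 2 combines that idea with the standard device of replacing a greedy choice by a threshold. The first case in Lemma 1 is in the spirit of the IN and OUT criteria of Crauser, Mehlhorn, Meyer and Sanders [1]. No result of these papers is used below.

## 2. Preliminaries

We use two textbook facts.

- Dijkstra's algorithm extracts vertices in nondecreasing order of distance from its start vertex, with their exact distances [2].
- A Fibonacci heap with at most $h$ items supports insert, find-min and decrease-key in $O(1)$ amortized time, and delete-min in $O(\log(h+1))$ amortized time [6].

Logarithms are binary and rounded up, and we assume $n\ge4$. All ties are broken arbitrarily.

**Degrees and loops.** We begin with the usual degree reduction. Put $c=\lceil m/n\rceil$. Replace each vertex of degree $g$ by a path of $\lceil g/c\rceil$ copies joined by zero-weight edges, and give each copy at most $c$ of the original edges. Then add a zero-weight loop at every vertex, and take any copy of $s$ as the source.

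This takes $O(m)$ time and preserves distances. The new graph has $N$ vertices, where $n\le N\le n+2m/c\le 3n$. Each vertex meets at most $\Delta=c+3=O(m/n)$ edges. We work in this graph from now on, and "edge" includes loops.

**Balls.** A *ball around $v$* is a vertex set $B$ containing $v$ such that
$$\operatorname{dist}(v,x)\le\operatorname{dist}(v,q)\qquad\text{whenever }x\in B\text{ and }q\notin B.$$
A ball is always stored together with the distances from $v$ to its members.

For $\ell\le N$, the first $\ell$ vertices extracted by Dijkstra's algorithm from $v$ form a ball. The search scans at most $\ell\Delta$ edges, so it takes time
$$O(\ell\Delta+\ell\log(\ell\Delta))=O(\ell(\Delta+\log\ell)).\tag{1}$$
All such searches share one work array, and each resets only the entries it touched.

## 3. Dijkstra's algorithm with proxies

Suppose that each vertex $v$ has a ball $B(v)$ around it and a *proxy* $p(v)\in B(v)$. Nothing else is assumed. The algorithm keeps tentative labels $d$, initially all $\infty$, and outputs values $D$. Initially every vertex is unsettled.

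```
push(y, a):  for each x in B(y):  d(x) ← min{ d(x), a + dist(y,x) }

1  push(s, 0)
2  while some vertex is unsettled:
3      choose an unsettled vertex v that minimizes d(p(v))
4      D(v) ← min{ d(x) + w(xz) + dist(z,v) : z in B(v), xz an edge }
5      push(y, D(v) + w(vy)) for each edge vy, and mark v settled
```

If every ball is a single vertex, this is Dijkstra's algorithm.

**Lemma 1.** *For any balls and proxies, the algorithm outputs $D(v)=\delta(v)$ for every $v$. If there are $r$ distinct proxies, it runs in time $O\big(\Delta\sum_v|B(v)|+r\log N\big)$.*

*Proof.* Every finite value $d(x)$ or $D(x)$ is the length of a walk from $s$ to $x$, so $D(v)\ge\delta(v)$. We prove $D(v)\le\delta(v)$ by induction on the order in which vertices are settled.

Consider the moment when $v$ is chosen. Let $y$ be the first unsettled vertex on a shortest path from $s$ to $v$, and let $Q$ be the part of that path from $y$ to $v$. The call $\mathrm{push}(y,\delta(y))$ has already been made. If $y=s$, it was made in line 1. Otherwise, by induction, it was made when the predecessor of $y$ on the path was settled. Labels never increase, so
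$$d(x)\le\delta(y)+\operatorname{dist}(y,x)\qquad\text{for all }x\in B(y).\tag{2}$$

*Case 1: some vertex $q$ of $Q$ lies in neither $B(y)$ nor $B(v)$.* Then
$$
\begin{aligned}
D(v)&\le d(p(v))+\operatorname{dist}(p(v),v)
&&\text{line 4, with the loop at }p(v)\\
&\le d(p(y))+\operatorname{dist}(p(v),v)
&&\text{line 3, as }y\text{ is unsettled}\\
&\le \delta(y)+\operatorname{dist}(y,p(y))+\operatorname{dist}(p(v),v)
&&\text{by (2)}\\
&\le \delta(y)+\operatorname{dist}(y,q)+\operatorname{dist}(q,v)
&&q\text{ is outside both balls}\\
&=\delta(v)
&&q\text{ is on }Q.
\end{aligned}
$$

*Case 2: the balls $B(y)$ and $B(v)$ cover $Q$.* Let $z$ be the first vertex of $Q$ in $B(v)$. Let $x$ be its predecessor on $Q$, or let $x=z$ and use the loop if $z=y$. In either event $x\in B(y)$. By line 4 and (2),
$$D(v)\le\delta(y)+\operatorname{dist}(y,x)+w(xz)+\operatorname{dist}(z,v)=\delta(v).$$

*Running time.* Keep the proxies in a Fibonacci heap keyed by $d$. With each proxy $u$, keep a list of the unsettled vertices $v$ with $p(v)=u$. Line 3 performs a find-min and removes one vertex from that proxy's list. If the list becomes empty, it immediately deletes the proxy from the heap. There are thus only $r$ delete-min operations.

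Line 4 costs $O(\Delta|B(v)|)$. A push at $y$ costs $O(|B(y)|)$, including its decrease-key operations, and there are at most $\Delta+1$ pushes at each $y$. Summing gives the bound. ∎

## 4. Small balls with few proxies

**Lemma 2.** *Let $k\ge1$ be a power of two with $k^2\le N$. In time $O(Nk(\Delta+\log k))$ we can find balls and proxies such that $\sum_v|B(v)|\le 8Nk$ and there are at most $8N/k$ distinct proxies.*

*Proof.* Call a vertex *waiting* if it has not yet been given a proxy. For $t=k,k/2,\dots,1$, perform the following round.

> **(a)** For each waiting vertex $v$, compute afresh a ball $B(v)$ of size $k^2/t$.
>
> **(b)** Visit each vertex $z$ of the graph once. If $z\in B(v)$ for at least $t$ currently waiting vertices $v$, set $p(v)=z$ for all of them.

After round $t$, each of the $N$ vertices lies in fewer than $t$ balls of waiting vertices. In particular, no vertex is waiting after the round $t=1$.

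Each of these balls has size $k^2/t$, so counting memberships shows that at most $Nt^2/k^2$ vertices are waiting after round $t$. Hence at most $4Nt^2/k^2$ are waiting when round $t$ begins. This also holds for the first round, where the bound is $4N$.

Each of those vertices gets a ball of size $k^2/t$, and each proxy chosen in the round serves at least $t$ of them. So round $t$ computes balls of total size at most $4Nt$ and chooses at most $4Nt/k^2$ proxies. The values of $t$ sum to less than $2k$, which gives both size bounds.

Every ball has at most $k^2$ members. By (1), the steps (a) therefore take $O(Nk(\Delta+\log k))$ time in total. For step (b), first list for each $z$ the waiting vertices whose balls contain it. On visiting $z$, scan its list to find those still waiting. This takes $O(Nt)$ time in round $t$, and $O(Nk)$ time in total. ∎

## 5. Proof of the Theorem

Put $\lambda=\Delta+\log\log n$, and let $k\ge1$ be the least power of two with $k^2\lambda\ge\log n$. By minimality, either $k=1$ or $k<2\sqrt{(\log n)/\lambda}$. Since $\lambda\ge4$, in both cases $k^2\le\log n\le N$. So Lemma 2 applies, and $\Delta+\log k\le\lambda$.

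Compute balls and proxies by Lemma 2, and run the algorithm of Lemma 1. This finds all distances deterministically, using only additions and comparisons of weights. Since $N\le3n$ and $\log n\le k^2\lambda$, the time is
$$O\left(nk\lambda+\frac nk\log n\right)=O(nk\lambda)=O\left(n\lambda+n\sqrt{\lambda\log n}\right).$$
Substituting $\lambda=O(m/n+\log\log n)$ gives
$$O\left(m+\sqrt{mn\log n}+n\sqrt{\log n\log\log n}\right).\qquad∎$$

If a shortest-path tree is wanted as well, search the original graph from $s$, following an edge from $x$ to $y$ whenever $\delta(x)+w(xy)=\delta(y)$. This takes $O(m)$ further time.
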